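\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MC}{MC}
\newcommand{\bs}{\boldsymbol}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Double Whittaker Polynomials and Rankin--Selberg Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double Whittaker polynomials of Brubaker, Bump, Hardt and Spink depend on
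two alphabets. The first is a Langlands parameter for $\GL(n)$ over a
nonarchimedean local field, while the second had no $p$-adic meaning. We show
that it comes from the Langlands parameter of a representation of a second
general linear group. More generally, we evaluate in closed form the local
Rankin--Selberg integrals of all Iwahori fixed vectors in generic irreducible
representations of $\GL(M)$ and $\GL(n)$. In standard bases, each integral is
an Euler factor times the partition function of a solvable lattice model with
one column for each Steinberg block. As the blocks grow long, the integrals
converge to the double Whittaker polynomials. Restrictions of motivic Chern
classes are special values of the same integrals. We also characterize the span
of the double Whittaker polynomials of a given shape by vanishing conditions, in
every rank.
\end{abstract}

\maketitle

\section{Introduction}

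We compute the local Rankin--Selberg integrals for $\GL(M)\times\GL(n)$ on all
Iwahori fixed vectors. Three families of functions turn out to come from this
one $p$-adic integral:
\begin{enumerate}
\item {\bf Double Whittaker polynomials}, together with their second alphabet,
when the representation of $\GL(M)$ is induced from long Steinberg
representations;
\item {\bf Motivic Chern classes} of Schubert cells, restricted to fixed points,
and with them the $r$-polynomials of Bump and Nakasuji, at special values of the
parameters;
\item {\bf Factorial Schur functions}, when in (1) the vector for $\GL(n)$ is
spherical.
\end{enumerate}

Brubaker, Bump, Hardt and Spink \cite{BBHS} found a single lattice model for
these families. It has row parameters $\bs x$ and column parameters $\bs y$. As
$\bs y\to0$ it degenerates to the model of \cite{BBBG} for Iwahori Whittaker
functions, in which $\bs x$ is a Satake parameter. They point out in
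\cite[\S2]{BBHS} that no $p$-adic interpretation is apparent once $\bs y$ is
present. We supply one. A column of their model is a Steinberg representation of
infinite length, $y_j$ records its unramified twist, and the partition function
is a zeta integral.

For two spherical vectors the Rankin--Selberg integral is the $L$-factor, by
Cauchy's identity \cite{JS,JPSS}. Certain translates of Iwahori fixed vectors
have been studied for the sake of $p$-adic $L$-functions, beginning with
\cite{KMS}. We do not know of an earlier evaluation on arbitrary Iwahori fixed
vectors.

Several of our ingredients are known. The Hecke algebra description of Iwahori
Whittaker functions is developed in \cite{Reeder,ChanSavin,BBBG}. The kernel
identity that replaces Cauchy's is a degenerate form of that of Mimachi and Noumi
\cite{MN}. Up to normalization and changes of variables, the polynomials that we
obtain are the nonsymmetric spin Hall--Littlewood functions of Borodin and
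Wheeler \cite{BW}. These are related to the weight functions of \cite{TV,FRW} and
to the fermionic models of \cite{ABW}. The new point is their identification with
zeta integrals, under which the spin of a column is the length of a Steinberg
block. We prove the facts that we need about the polynomials and the kernel, so no
comparison of conventions is required.

The main theorem is stated in Section~\ref{sec:results}.
Section~\ref{sec:lattice} treats the lattice model. In Section~\ref{sec:kernel}
we express any Iwahori level zeta integral through one kernel, and in
Section~\ref{sec:evaluation} we evaluate it. Section~\ref{sec:limit} passes to
the limit and treats vanishing, and Section~\ref{sec:special} collects special
cases.

Our results have two limitations. They concern only type~A and Iwahori level.
Also, the double Whittaker polynomials themselves arise as limits of zeta
integrals as $M\to\infty$, although their restrictions in (2) occur exactly for
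each $M$.

\section{Double Whittaker polynomials and zeta integrals}\label{sec:results}

Let $F$ be a nonarchimedean local field with ring of integers $\oo$, uniformizer
$\varpi$ and residue field of order $q$. Put $t=q^{-1}$. The Demazure operators
of \cite{BBHS} and their inverses are
\begin{equation}\label{eq:tau}
\tau_if=\frac{(t-1)x_{i+1}f+(x_i-tx_{i+1})s_if}{x_{i+1}-x_i},\qquad
\tau_i^{-1}f=-s_if+(q-1)x_i\frac{f-s_if}{x_i-x_{i+1}} .
\end{equation}
They satisfy the braid relations and $(\tau_i-t)(\tau_i+1)=0$. We write
$\tau_w=\tau_{i_1}\cdots\tau_{i_r}$ for a reduced word $w=s_{i_1}\cdots s_{i_r}$.
The operator $\tau_i$ commutes with multiplication by $s_i$-invariant functions,
and
\begin{equation}\label{eq:small}
\tau_i1=-1,\qquad \tau_ix_i=-tx_{i+1},\qquad \tau_ix_{i+1}=-x_i-(1-t)x_{i+1}.
\end{equation}
Throughout, $w_0$ is the longest element of $S_n$.

\begin{definition}\label{def:Z}
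Let $N\geqslant\lambda_1\geqslant\cdots\geqslant\lambda_n\geqslant1$ and
$\sigma,w\in S_n$. Put
\[
Z^\lambda_{\sigma,w}(\bs x;\bs y;\bs\xi)=t^{\ell(\sigma)}\,\tau_w^{-1}\tau_{\sigma w_0}P_\lambda,
\qquad
P_\lambda=\prod_{i=1}^n\ \prod_{j<\lambda_i}\Big(1-\frac{x_i}{y_j}\Big)
\prod_{\lambda_i<j\leqslant N}\Big(1-\frac{\xi_jx_i}{y_j}\Big).
\]
Call $\sigma$ \emph{maximal} if $\sigma(k)>\sigma(k+1)$ whenever
$\lambda_{n+1-k}=\lambda_{n-k}$. For maximal $\sigma$, the polynomials
$Z^\lambda_{\sigma,w}(\bs x;\bs y):=Z^\lambda_{\sigma,w}(\bs x;\bs y;\bs0)$ are
the \emph{double Whittaker polynomials}, normalized as in \cite[\S4]{BBHS}.
\end{definition}

We turn to the $p$-adic side. Let $G_d=\GL(d,F)$, and let $U_d$ be its subgroup
of upper unipotent matrices. Let $J_d\subset\GL(d,\oo)$ be the Iwahori subgroup of
matrices that are \emph{lower} triangular modulo $\varpi$. Fix a character $\psi$
of $F$ that is trivial on $\varpi\oo$ but not on $\oo$, and set
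$\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in U_d$. If $\Lambda$ is a Whittaker
functional on a smooth representation, we write $W_v(g)=\Lambda(gv)$.

Let $\HH_d$ be the Iwahori Hecke algebra, with $J_d$ of volume one. Let $T_g$ be
the characteristic function of $J_dgJ_d$, and $T_i=T_{s_i}$. Let $\rho_d$ be half
the sum of the positive roots. There are commuting invertible elements
$\theta_1,\dots,\theta_d$ of $\HH_d$ such that
$\theta^\nu=q^{-\langle\rho_d,\nu\rangle}T_{\varpi^\nu}$ whenever
$\nu_1\geqslant\cdots\geqslant\nu_d$. The Bernstein relations \cite{Lusztig} are
\begin{equation}\label{eq:bernstein}
(T_i-q)(T_i+1)=0,\qquad
f(\theta)T_i=T_i\,(s_if)(\theta)+(q-1)\theta_i\frac{f(\theta)-(s_if)(\theta)}{\theta_i-\theta_{i+1}} .
\end{equation}
The functor $V\mapsto V^{J_d}$ is an equivalence from smooth representations
generated by their $J_d$-fixed vectors to $\HH_d$-modules \cite{Borel}. For the
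appropriate choice of parabolic subgroup, it carries parabolic induction to
induction of modules \cite{BK}. We use it to specify two representations.

For $\bs x\in(\mathbb C^\times)^n$, let $\pi$ be the unramified principal series
of $G_n$ whose Hecke module is induced from the character $\theta_i\mapsto x_i$.
Let $v'_0$ be the generator of this module. The vectors $T_wv_0'$ with $w\in S_n$
form a basis of $\pi^{J_n}$.

Next let $M=m_1+\cdots+m_N\geqslant n$ and $\bs y\in(\mathbb C^\times)^N$. Cut
$\{1,\dots,M\}$ into consecutive blocks $B_1,\dots,B_N$ of sizes
$m_1,\dots,m_N$. Let $\Pi$ be the representation of $G_M$ whose Hecke module is
induced from the following character of $\bigotimes_j\HH_{m_j}$:
\begin{equation}\label{eq:strings}
T_i\mapsto-1,\qquad (\theta_b)_{b\in B_j}\mapsto
\big(t^{m_j}/y_j,\ \dots,\ t^2/y_j,\ t/y_j\big).
\end{equation}
Let $v_0$ be the generator. Thus $\Pi$ is induced from unramified twists of the
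Steinberg representations of the groups $G_{m_j}$. Every generic irreducible
representation with Iwahori fixed vectors has the form $\Pi$
\cite[Theorem~9.7]{Zelevinsky}. Every such representation of $G_n$ is also a
quotient of some $\pi$, since its Hecke module contains a $\theta$-eigenvector.

By \cite{Rodier}, $\Pi$ has a nonzero $\psi$-Whittaker functional $\Lambda$ and
$\pi$ has a nonzero $\psi^{-1}$-Whittaker functional $\Lambda'$. We normalize
them by $\Lambda(v_0)=1$ and $\Lambda'(v_0')=(-1)^{\ell(w_0)}$, which is possible
by Remark~\ref{rem:normalize}. For $M>n$ the zeta integral of \cite{JPSS} is
\[
\Psi(s,W,W')=\int_{U_n\backslash G_n}W\begin{pmatrix}g&\\&1_{M-n}\end{pmatrix}
W'(g)\,|\det g|^{s-\frac{M-n}2}\,dg .
\]
For $M=n$ we use the same formula, integrating only over those $g$ whose last row
lies in $\oo^n$. The measure gives $U_n\backslash U_nJ_n$ volume one. The
integral converges absolutely for $\operatorname{Re}s\gg0$ and is rational in
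$q^{-s}$.

Suppose that $\lambda$ has at most $m_j$ parts equal to $j$, for each $j$. Choose
$a_1<\cdots<a_n$ with $a_k\in B_{\lambda_{n+1-k}}$, and put
\[
v_{\lambda,\sigma}=t^{\ell(\sigma)}T_\sigma\,C_nC_{n-1}\cdots C_1v_0,\qquad
C_k=(-T_k)(-T_{k+1})\cdots(-T_{a_k-1}).
\]
Let $W_{\lambda,\sigma}$ and $W'_w$ be the Whittaker functions of
$v_{\lambda,\sigma}$ and $T_wv_0'$.

\begin{theorem}\label{thm:main}
Put $\xi_j=q^{-m_j}$. For all such $\lambda$ and all $\sigma,w\in S_n$,
\[
\Psi(s,W_{\lambda,\sigma},W'_w)=
\frac{Z^\lambda_{\sigma,w}(q^{-s}\bs x;\bs y;\bs\xi)}
{\prod_{i=1}^n\prod_{j=1}^N(1-\xi_jq^{-s}x_i/y_j)} .
\]
Moreover $\Psi(s,W_{T_iv},W'_w)=-\Psi(s,W_v,W'_w)$ for $n<i<M$ and
$v\in\Pi^{J_M}$.
\end{theorem}

The reciprocal of the denominator is $L(s,\Pi\times\pi)$. As the $a_k$ vary, the
products $C_n\cdots C_1$ are, up to sign, the $T_u$ with $u$ of minimal length in
$(S_n\times S_{M-n})u$. The vectors $T_uv_0$ with $u\in S_M$ span $\Pi^{J_M}$.
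Hence the theorem evaluates the integral on every pair of Iwahori fixed vectors.

Our other results may be summarized as follows.
\begin{itemize}
\item In Section~\ref{sec:lattice} we realize the numerator as a partition
function, whose Boltzmann weights at $\bs\xi=\bs0$ are exactly those of
\cite{BBHS}.
\item In Section~\ref{sec:limit} we show that the integrals converge to the double
Whittaker polynomials as the $m_j$ grow. We also extend the rank one vanishing
theorem of \cite{BBHS} to all ranks.
\item In Section~\ref{sec:special} we obtain motivic Chern classes,
$r$-polynomials and factorial Schur functions from zeta integrals.
\end{itemize}

\section{The lattice models}\label{sec:lattice}

The grid has $n$ rows, numbered from the top, and $N$ columns, numbered from the
right. A horizontal edge carries a color in $\{1,\dots,n\}$ or the blank $+$. A
vertical edge carries a set of colors. The top edge of column $j$ carries
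$\{\sigma(n+1-i):\lambda_i=j\}$, and the right edge of row $i$ carries $w(i)$.
The left and bottom boundaries carry no colors.

The nonzero weights are listed in Table~\ref{tab:weights}. There $\Sigma_{<c}$,
$\Sigma_{>c}$ and $\Sigma_{(c,d)}$ count the elements of $\Sigma$ in the
indicated ranges. Each color traces a single path, so the color to the left of a
vertex never belongs to the set above it. Only Cases 1 and 4 involve $\xi$. At
$\xi=0$ these are the K-theoretic weights of \cite[\S3]{BBHS}.

\begin{table}[h]
\[
\begin{array}{|c|cccc|l|}\hline
\text{Case}&\text{left}&\text{top}&\text{right}&\text{bottom}&\text{weight}\\ \hline
1&+&\Sigma&+&\Sigma&(-1)^{|\Sigma|}(t^{|\Sigma|}-\xi z)\\
2&c&\Sigma&c&\Sigma&t^{\Sigma_{>c}}(1-z)\\
3&+&\Sigma&c&\Sigma\setminus c&(-t)^{\Sigma_{<c}}t^{\Sigma_{>c}}\\
4&c&\Sigma&+&\Sigma\cup c&-(1-t)z(1-\xi t^{-|\Sigma|})(-t)^{\Sigma_{>c}}\\
5&c&\Sigma&d&(\Sigma\cup c)\setminus d&-(1-t)z(-t)^{\Sigma_{(c,d)}}t^{\Sigma_{>d}}\\
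6&d&\Sigma&c&(\Sigma\cup d)\setminus c&-(1-t)(-1)^{\Sigma_{(c,d)}}t^{\Sigma_{>d}}\\ \hline
\end{array}
\]
\caption{The weights in row $i$ and column $j$. Here $z=x_i/y_j$, $\xi=\xi_j$ and
$c<d$.}\label{tab:weights}
\end{table}

\begin{theorem}\label{thm:lattice}
If $\sigma$ is maximal, the partition function is
$Z^\lambda_{\sigma,w}(\bs x;\bs y;\bs\xi)$.
\end{theorem}

The proof is by fusion \cite{KRS,BW}. It splits a column in the same way that
\eqref{eq:strings} splits a Steinberg block into its exponents.

\begin{proof}
Both sides are polynomials in $\bs\xi$. We may therefore take $\xi_j=t^{m_j}$
with $m_j\geqslant n$.

\emph{Step 1: an elementary model.} Order the labels by $1<\cdots<n<+$. Define an
operator $S$ on two-letter words by
\[
S(aa)=aa,\qquad S(ab)=t\,ba,\qquad S(ba)=ab+(1-t)\,ba\qquad(a<b).
\]
Let $S_i$ act on letters $i$ and $i+1$ of a longer word. The $qS_i$ give the
usual action of the Hecke algebra on words. Hence
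$R(z)=S-tzS^{-1}=(1-z)S+(1-t)z$ satisfies the Yang--Baxter equation \cite{Jimbo}
\[
R_2(u)R_1(uz)R_2(z)=R_1(z)R_2(uz)R_1(u).
\]
Regard $R(z)$ as a vertex with input (left, top) and output (bottom, right).
Replace column $j$ by $m_j$ columns of such vertices, with parameters
$z,tz,\dots,t^{m_j-1}z$ from left to right. Above them write the colors of column
$j$ in increasing order, followed by blanks. Let $Y_w$ be the resulting partition
function.

Suppose $w(i)>w(i+1)$ and put $u=x_{i+1}/x_i$. Attach $R(u)$ to the right ends of
rows $i+1$ and $i$, and move it to their left ends by the Yang--Baxter equation.
This gives
\begin{equation}\label{eq:train}
(1-t)uY_w+(1-u)Y_{ws_i}=(1-tu)\,s_iY_w,\qquad\text{that is,}\qquad
Y_{ws_i}=-\tau_iY_w .
\end{equation}

\emph{Step 2: fusion.} Consider one row of a block of $m$ columns, and put
$\xi=t^m$. Let $e$ be the quotient map that imposes $S_1=\cdots=S_{m-1}=1$ on the
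$m$ bottom letters. Its target has the weakly increasing words as a basis, and
$ab=t\,ba$ in it for adjacent letters $a<b$. Put $A_m=S_m\cdots S_1$ and
$A'_m=S_m^{-1}\cdots S_1^{-1}$. We claim that
\begin{equation}\label{eq:fusion}
e\,R_m(t^{m-1}z)\cdots R_2(tz)R_1(z)=\prod_{r=1}^{m-1}(1-t^rz)\cdot e\,(A_m-t^mzA'_m).
\end{equation}
This follows by induction on $m$, because
\begin{multline*}
(S_m-t^mzS_m^{-1})(A_{m-1}-t^{m-1}zA'_{m-1})-(1-t^{m-1}z)(A_m-t^mzA'_m)\\
=(1-t)t^{m-1}z\,(A_{m-1}-A'_{m-1})
\end{multline*}
is killed by $e$. For $i<m$ we have $A_mS_{i+1}=S_iA_m$ and
$A'_mS_{i+1}=S_iA'_m$. So \eqref{eq:fusion} depends on the top word only through
its image in the same quotient, and the block acts as a single column whose edges
carry sets. We discard the scalar factors in \eqref{eq:fusion}. Their product
over all rows is symmetric in $\bs x$, so \eqref{eq:train} still holds.

\emph{Step 3: the fused weights.} Let the top set be $\Sigma$. There are
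$k=m-|\Sigma|$ blanks on top; put $\zeta=t^k$. At each elementary vertex the
horizontal label either passes the top letter or is exchanged with it.

To compute $eA_m$, write the top word in increasing order. The horizontal label
can be exchanged only with a smaller letter, and after one exchange it must pass
all the remaining letters. To compute $t^meA'_m$, write the top word in
decreasing order and use
\[
tS^{-1}(aa)=t\,aa,\qquad tS^{-1}(ab)=t\,ba-(1-t)\,ab,\qquad tS^{-1}(ba)=ab\qquad(a<b).
\]
Again at most one exchange occurs, now with a larger letter. Sorting the top and
bottom words into increasing order, we obtain these matrix entries:
\[
\begin{array}{c|cccccc}
\text{Case}&1&2&3&4&5&6\\ \hline
eA_m&1&\zeta t^{\Sigma_{>c}}&(1-t)\zeta&0&0&(1-t)\zeta t^{\Sigma_{>d}}\\
t^meA'_m&\zeta&\zeta t^{\Sigma_{>c}}&0&-(1-\zeta)t^{\Sigma_{>c}}&-(1-t)\zeta t^{\Sigma_{>c}-1}&0
\end{array}
\]
Only Case 4 is a sum. There the exchange with the $r$-th blank contributes
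$-(1-t)t^{k-r+\Sigma_{>c}}$, for $1\leqslant r\leqslant k$. The fused weight is
the first entry minus $z$ times the second.

\emph{Step 4: rescaling.} Let $\Sigma'$ be the bottom set. Multiply each weight
by $t^{|\Sigma|}h(|\Sigma'|)/h(|\Sigma|)$, where $h(r+1)/h(r)=(1-t)t^{-r}$.
Divide it by $\xi$ if the right edge is colored. This yields
Table~\ref{tab:weights} up to signs. It multiplies the weight of every state by a
constant that does not depend on $w$.

For the signs, list each set in decreasing order. Let $\epsilon$ be the sign of
the permutation of colors taking (left, $\Sigma$) to ($\Sigma'$, right). In each
of the six cases the missing sign is
$\epsilon\,(-1)^{|\Sigma|}h'(|\Sigma'|)/h'(|\Sigma|)$, where
$h'(r)=(-1)^{r(r+1)/2}$. The product of these signs over a state is
$(-1)^{\ell(w)}$ times a constant independent of the state and of $w$.

By \eqref{eq:train}, the partition function $Z_w$ for Table~\ref{tab:weights}
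therefore satisfies $Z_{ws_i}=\tau_iZ_w$ when $ws_i<w$. Hence
$Z_w=\tau_w^{-1}\tau_{\sigma w_0}Z_{\sigma w_0}$. For $w=\sigma w_0$ there is a
single state, in which the color $w(i)$ descends column $\lambda_i$ to row $i$
and turns right. Since $\sigma$ is maximal, its weight is
$t^{\ell(\sigma)}P_\lambda$.
\end{proof}

\begin{example}
Let $n=N=2$, $\lambda=(2,1)$ and $\sigma=w=1$. There are two states, and
\[
Z^{(2,1)}_{1,1}=-\Big(t-\frac{\xi_2x_1}{y_2}\Big)\Big(1-\frac{x_2}{y_1}\Big)
-(1-t)\Big(1-\frac{\xi_2x_2}{y_2}\Big).
\]
By \eqref{eq:small} this equals $\tau_1\big((1-x_1/y_1)(1-\xi_2x_2/y_2)\big)$. At
$\xi_2=0$ it is $-1+tx_2/y_1$, as in \cite[\S4]{BBHS}.
\end{example}

\section{A kernel for the zeta integrals}\label{sec:kernel}

\subsection{Values of Whittaker functions}

For $\mu\in\mathbb Z^d$, let $\mu^+$ be its decreasing rearrangement and let
$\inv\mu=\#\{i<j:\mu_i<\mu_j\}$. Let $u$ be the shortest permutation with
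$\mu=u\mu^+$, so that $\ell(u)=\inv\mu$. Put
\[
p_\mu=\tau_u\,\bs x^{\mu^+},\qquad g_\mu=\varpi^{\mu^+}u^{-1}\in G_d .
\]

\begin{lemma}\label{lem:values}
Let $\Lambda$ be a Whittaker functional, for $\psi$ or $\psi^{-1}$, on a smooth
representation of $G_d$. Let $v$ be fixed by $J_d$.
\begin{enumerate}
\item[(a)] For every Laurent polynomial $f$, we have
$\Lambda(f(\theta)T_iv)=\Lambda((\tau_i^{-1}f)(\theta)v)$.
\item[(b)] The function $W_v$ is supported on the double cosets $U_dg_\mu J_d$,
and
\[
W_v(g_\mu)=q^{\inv\mu-\langle\rho_d,\mu^+\rangle}\Lambda(p_\mu(\theta)v),\qquad
\operatorname{vol}(U_d\backslash U_dg_\mu J_d)=q^{2\langle\rho_d,\mu^+\rangle-\inv\mu}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $d$ and treat $\psi$, the other case being identical. Let
$n_\alpha$ denote the root subgroup of a root $\alpha$.

(a) We have $T_iv=\sum_{a\in\oo/\varpi\oo}n_{-\alpha_i}(a)s_iv$. The vector
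$s_iv$ is fixed by $n_{\alpha_i}(\oo)$, so $\Lambda(s_iv)=0$. For a unit $a$,
\[
\begin{pmatrix}0&1\\1&a\end{pmatrix}=\begin{pmatrix}1&a^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}-a^{-1}&0\\1&a\end{pmatrix},
\]
and the last matrix lies in $J$. Hence
$\Lambda(T_iv)=\sum_{a\neq0}\psi(a^{-1})\Lambda(v)=-\Lambda(v)$. Now apply
\eqref{eq:bernstein} and compare with \eqref{eq:tau}.

(b) The elements $g=\varpi^\nu u^{-1}$, with $\nu\in\mathbb Z^d$ and $u\in S_d$,
represent $U\backslash G/J$. For $\alpha>0$ put $k_\alpha=\langle\alpha,\nu\rangle$
if $u\alpha>0$, and $k_\alpha=\langle\alpha,\nu\rangle-1$ otherwise. The group
$gJg^{-1}$ meets the root subgroups of $\pm\alpha$ in
$n_\alpha(\varpi^{k_\alpha+1}\oo)$ and $n_{-\alpha}(\varpi^{-k_\alpha}\oo)$. So
$W_v(g)=0$ unless $k_\alpha\geqslant0$ for all simple $\alpha$. This condition
says exactly that $g=g_\mu$ with $\mu=u\nu$.

In that case $k_\alpha\geqslant0$ for all $\alpha>0$. The Iwahori factorization
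gives $JgJ=(J\cap U)gJ$. The index of $U\cap gJg^{-1}$ in $U\cap J$ is
$q^{\ell(g)}$, where $\ell(g)=\sum k_\alpha=2\langle\rho,\nu\rangle-\ell(u)$.
This gives the volume. Since $\psi$ is trivial on $U\cap J$, it also gives
$\Lambda(T_gv)=q^{\ell(g)}W_v(g)$. Lengths add in $\varpi^\nu=gu$, so
$T_g=q^{\langle\rho,\nu\rangle}\theta^\nu T_u^{-1}$. Finally, (a) gives
$\Lambda(\theta^\nu T_u^{-1}v)=\Lambda(p_\mu(\theta)v)$.
\end{proof}

\begin{remark}\label{rem:normalize}
If $\Lambda(v_0)=0$, then $\Lambda$ vanishes on $\Pi^{J_M}$ by (a). It then
vanishes on all of $\Pi$ by (b). The same holds for $\pi$. This justifies the
normalizations in Section~\ref{sec:results}.
\end{remark}

Define the power series
\[
K(\theta,\bs x)=\sum_{\mu\in\mathbb Z_{\geqslant0}^n}q^{\inv\mu}\,
p_\mu(\theta_1,\dots,\theta_n)\,p_\mu(\bs x).
\]

\begin{proposition}\label{prop:unfold}
Let $v$ and $v'$ be Iwahori fixed vectors in admissible representations of $G_M$
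and $G_n$, with Whittaker functionals $\Lambda$ and $\Lambda'$. Write $\theta'_i$
for the Bernstein elements of $\HH_n$. For $\operatorname{Re}s\gg0$,
\[
\Psi(s,W_v,W_{v'})=(\Lambda\otimes\Lambda')\big(K(\theta,q^{-s}\theta')\,v\otimes v'\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:values} the integral is a sum over the $g_\mu$ with
$\mu\in\mathbb Z^n$. Only $\mu$ with nonnegative entries contribute. For $M=n$
this is the condition on the last row. For $M>n$ it holds because
$(\mu^+,0^{M-n})$ must be decreasing. For such $\mu$ we have
$\diag(g_\mu,1)=g_{(\mu,0)}$ and $p_{(\mu,0)}=p_\mu$, and
\[
\langle\rho_M,(\mu^+,0)\rangle=\langle\rho_n,\mu^+\rangle+\tfrac{M-n}2|\mu| .
\]
The powers of $q$ from the volume, the two Whittaker functions and the
determinant multiply to $q^{\inv\mu-s|\mu|}$. Since $p_\mu$ is homogeneous of
degree $|\mu|$, the result follows.
\end{proof}

\subsection{The product formula}

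Put
\[
K_0(\theta,\bs x)=\frac{\prod_{i+j\leqslant n}(1-q\theta_ix_j)}
{\prod_{i+j\leqslant n+1}(1-\theta_ix_j)} .
\]
A superscript on $\tau$ will indicate the variables on which it acts.

\begin{proposition}[cf.\ \cite{MN}]\label{prop:kernel}
We have $K=(-1)^{\ell(w_0)}\tau^x_{w_0}K_0$. Moreover $\tau^\theta_iK=\tau^x_iK$
for $1\leqslant i<n$.
\end{proposition}

\begin{proof}
Write $\mu\leqslant\mu'$ if $\mu'-\mu$ is a sum of positive roots. The exponents
in $\tau_i\bs x^\mu$ lie on the segment from $\mu$ to $s_i\mu$. If
$\mu_i>\mu_{i+1}$, the coefficient of $\bs x^{s_i\mu}$ is $-t$. By induction, the
exponents in $p_\mu=\tau_u\bs x^{\mu^+}$ lie in the convex hull of the points
$u'\mu^+$ with $u'\leqslant u$ in the Bruhat order, and
\begin{equation}\label{eq:triangular}
p_\mu=(-t)^{\inv\mu}\bs x^\mu+\text{a combination of the }\bs x^{\mu'}\text{ with }\mu'>\mu .
\end{equation}
So the $p_\mu$ with $\mu\in\mathbb Z^n_{\geqslant0}$ form a basis of the
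polynomial ring.

For a partition $\nu$, let $E_\nu$ be the span of the $p_\mu$ with $\mu^+=\nu$.
We have $\tau_i\bs x^\nu=-\bs x^\nu$ when $s_i\nu=\nu$. So $E_\nu$ is the module
for the $\tau_i$ induced from this character. Explicitly, $\tau_ip_\mu$ equals
$p_{s_i\mu}$, $-p_\mu$ or $tp_{s_i\mu}+(t-1)p_\mu$, according as
$\mu_i-\mu_{i+1}$ is positive, zero or negative.

Next we claim that
\begin{equation}\label{eq:exchange}
\tau_i^\theta K_0=\tau^x_{n-i}K_0 .
\end{equation}
Put $j=n-i$. Then $K_0$ is $f=(1-q\theta_ix_j)(1-\theta_{i+1}x_{j+1})$ times a
function that is symmetric in $\theta_i,\theta_{i+1}$ and in $x_j,x_{j+1}$. By
\eqref{eq:small}, both $\tau_i^\theta f$ and $\tau_j^xf$ equal
\[
-1-q\theta_i\theta_{i+1}x_jx_{j+1}+\theta_ix_{j+1}+\theta_{i+1}x_j+(1-t)\theta_{i+1}x_{j+1}.
\]

Now write $K_0=\sum a_{\mu\mu'}\,p_\mu(\theta)p_{\mu'}(\bs x)$. A monomial
$\theta^\mu\bs x^{\mu'}$ occurs in $K_0$ only if $\mu\geqslant w_0\mu'$, and its
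coefficient is $1$ when equality holds. Since $w_0$ reverses the order,
\eqref{eq:triangular} gives
\begin{equation}\label{eq:support}
a_{\mu\mu'}=0\ \text{ unless }\mu\geqslant w_0\mu',\qquad
a_{w_0\nu,\nu}=(-q)^{\inv w_0\nu}\ \text{ for a partition }\nu .
\end{equation}

Let $\sum_{\mu^+=\nu}p_\mu(\theta)r_\mu(\bs x)$ be the component of $K_0$ in
$E_\nu\otimes E_{\nu'}$. It also satisfies \eqref{eq:exchange}. Comparing
coefficients of $p_{s_i\mu}(\theta)$ gives
\begin{equation}\label{eq:rmu}
r_\mu=t\,\tau_{n-i}^{-1}\,r_{s_i\mu}\qquad\text{if }\mu_i>\mu_{i+1}.
\end{equation}
If the component is nonzero, then $r_{w_0\nu}\ne0$. By \eqref{eq:support}, each
$p_{\mu'}$ that occurs in $r_{w_0\nu}$ satisfies
$\nu'\geqslant\mu'\geqslant\nu$. As $K_0$ is symmetric in $\theta$ and $\bs x$,
we also have $\nu\geqslant\nu'$. Thus $\nu'=\nu$ and
$r_{w_0\nu}=(-q)^{\inv w_0\nu}\bs x^\nu$.

We have $\tau_{w_0}\bs x^\nu=(-1)^{\ell(w_0)-\inv w_0\nu}p_{w_0\nu}$. Therefore
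\[
\tau_{w_0}r_\mu=(-1)^{\ell(w_0)}q^{\inv\mu}p_\mu
\]
holds for $\mu=w_0\nu$. It follows for all $\mu$ from \eqref{eq:rmu} and
$\tau_{w_0}\tau_{n-i}=\tau_i\tau_{w_0}$. This is the first assertion. The second
follows from the first and \eqref{eq:exchange}.
\end{proof}

\section{Evaluating the integrals via Demazure operators}\label{sec:evaluation}

The kernel $K_0$ is a product of one factor for each row:
\[
K_0=\prod_{a=1}^nk_a(x_{n+1-a}),\qquad
k_a(x)=\frac{\prod_{b<a}(1-q\theta_bx)}{\prod_{b\leqslant a}(1-\theta_bx)} .
\]
We use the same definition of $k_a$ for all $a\leqslant M$. In this section we
work with power series in $\bs x$ and apply Lemma~\ref{lem:values}(a) to each
coefficient.

\begin{proposition}[Base case]\label{prop:base}
With $\xi_j=t^{m_j}$,
\[
\Lambda\big(K_0(\theta,\bs x)\,C_n\cdots C_1v_0\big)=
\frac{P_\lambda}{\prod_{i,j}(1-\xi_jx_i/y_j)} .
\]
\end{proposition}

\begin{proof}
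The functions $k_a(x)$ and $k_{a+1}(x)$ are $1-\theta_{a+1}x$ and $1-q\theta_ax$
times one and the same function, which is symmetric in $\theta_a,\theta_{a+1}$.
By \eqref{eq:small},
\[
-(\tau^\theta_a)^{-1}k_a=k_{a+1}.
\]
Also $k_b$ is symmetric in $\theta_a,\theta_{a+1}$ unless $b\in\{a,a+1\}$. So by
Lemma~\ref{lem:values}(a), absorbing $C_n$ into the kernel replaces $k_n$ by
$k_{a_n}$ and leaves the other factors alone. Absorbing $C_{n-1}$ then replaces
$k_{n-1}$ by $k_{a_{n-1}}$. It leaves $k_{a_n}$ alone, because $a_{n-1}<a_n$.
Continuing in this way, the left side becomes $\prod_ik_{a_{n+1-i}}(x_i)$,
evaluated at the eigenvalues \eqref{eq:strings}.

Within a block $q\theta_b=\theta_{b+1}$, so the products telescope. For
$a\in B_l$ we obtain
\begin{equation}\label{eq:F}
k_a(x)=F_l(x):=\frac{\prod_{j<l}(1-x/y_j)}{\prod_{j\leqslant l}(1-\xi_jx/y_j)} .
\end{equation}
Since $a_{n+1-i}\in B_{\lambda_i}$, the left side is
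$\prod_iF_{\lambda_i}(x_i)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:values}(a) gives
$\Lambda'(f(\theta')T_wv'_0)=(-1)^{\ell(w_0)}(\tau_w^{-1}f)(\bs x)$. By
Proposition~\ref{prop:unfold}, $\Psi(s,W_v,W'_w)$ is the value at $q^{-s}\bs x$
of
\begin{equation}\label{eq:series}
(-1)^{\ell(w_0)}\,\tau_w^{-1}\,\Lambda\big(K(\theta,\bs x)\,v\big).
\end{equation}
If $i>n$, then $K$ does not involve $\theta_i$ or $\theta_{i+1}$. So replacing
$v$ by $T_iv$ changes the sign of \eqref{eq:series}. This is the last assertion.

Now take $v=v_{\lambda,\sigma}$. Absorbing $T_\sigma$ replaces $K$ by
$(\tau_\sigma^\theta)^{-1}K$. By Proposition~\ref{prop:kernel} and the
factorization $\tau_{w_0}=\tau_{\sigma^{-1}}\tau_{\sigma w_0}$,
\[
(\tau_\sigma^\theta)^{-1}K=(\tau^x_{\sigma^{-1}})^{-1}K=(-1)^{\ell(w_0)}\tau^x_{\sigma w_0}K_0 .
\]
Hence \eqref{eq:series} equals
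$t^{\ell(\sigma)}\tau_w^{-1}\tau_{\sigma w_0}\Lambda(K_0\,C_n\cdots C_1v_0)$. The
denominator in Proposition~\ref{prop:base} is symmetric in $\bs x$, so it commutes
with the $\tau_i$. The theorem follows.
\end{proof}

\begin{remark}
Other conductors of $\psi$ lead to the same integrals. For example, let $M>n$ and
use the unramified character $a\mapsto\psi(\varpi a)$. Its Whittaker functions
are the left translates of ours by $\varpi^{(d-1,\dots,1,0)}$. Put $k=M-n-1$ and
$\eta=(k^n,k,k-1,\dots,0)$. The computation in Proposition~\ref{prop:unfold} then
gives our integral for $\theta^\eta v$ in place of $v$, times a monomial in
$q^{1/2}$, $q^{-s}$ and $x_1\cdots x_n$. In particular nothing but this monomial
changes when $M=n+1$.
\end{remark}

\section{Long Steinberg blocks}\label{sec:limit}

Fix $n$, $N$ and $\bs y$, and let all the $m_j$ tend to infinity. Then
$\bs\xi\to\bs0$ and the $L$-factor tends to $1$. By Theorem~\ref{thm:lattice}, the
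expansion of the zeta integral converges state by state to a partition function
of \cite{BBHS}. The integrands converge too.

\begin{theorem}\label{thm:limit}
Let $\sigma$ be maximal. As all $m_j\to\infty$, the functions
\[
\kappa(g)=|\det g|^{-\frac{M-n}2}\,W_{\lambda,\sigma}(\diag(g,1_{M-n}))
\]
converge pointwise on $G_n$ to a function $\kappa_{\lambda,\sigma}$ that is
compactly supported modulo $U_n$. For every $\bs x\in(\mathbb C^\times)^n$ and
every $w$,
\[
Z^\lambda_{\sigma,w}(\bs x;\bs y)=\lim\Psi(0,W_{\lambda,\sigma},W'_w)
=\int_{U_n\backslash G_n}\kappa_{\lambda,\sigma}(g)\,W'_w(g)\,dg .
\]
\end{theorem}

\begin{proof}
The first equality is immediate from Theorem~\ref{thm:main}. By
Lemma~\ref{lem:values},
\[
\Psi(s,W_{\lambda,\sigma},W'_w)=(-1)^{\ell(w_0)}\sum_{\mu\in\mathbb Z^n_{\geqslant0}}
q^{\langle\rho_n,\mu^+\rangle}\kappa(g_\mu)\,(\tau_w^{-1}p_\mu)(q^{-s}\bs x).
\]
Take $w=1$ and use Theorem~\ref{thm:main}. We see that
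$(-1)^{\ell(w_0)}q^{\langle\rho_n,\mu^+\rangle}\kappa(g_\mu)$ is the coefficient
of $p_\mu$ in the power series
$Z^\lambda_{\sigma,1}(\bs x;\bs y;\bs\xi)/\prod_{i,j}(1-\xi_jx_i/y_j)$. This
coefficient is a polynomial in $\bs\xi$. It therefore tends to the coefficient of
$p_\mu$ in $Z^\lambda_{\sigma,1}(\bs x;\bs y)$, which vanishes for all but
finitely many $\mu$. The same sum with $\kappa_{\lambda,\sigma}$ in place of
$\kappa$ and $s=0$ is
$\tau_w^{-1}Z^\lambda_{\sigma,1}(\bs x;\bs y)=Z^\lambda_{\sigma,w}(\bs x;\bs y)$.
\end{proof}

\begin{remark}
The top homogeneous part of $Z^\lambda_{\sigma,1}(\bs x;\bs y)$ is a nonzero
multiple of $p_\mu$, where $\mu=\sigma w_0\lambda-(1^n)$. So among the double
cosets in the support of $\kappa_{\lambda,\sigma}$, only that of $g_\mu$ has
determinant of maximal valuation. When $\bs y$ is scaled to $0$ this coset
dominates the integral, which leaves a multiple of the single value
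$W'_w(g_\mu)$. This explains why the double Whittaker polynomials degenerate to
values of Iwahori Whittaker functions.
\end{remark}

\subsection{Vanishing properties}

In \cite[\S4.2]{BBHS} it is shown for $n=2$ that the states can cancel at
$\bs x=(y_k,t^{-1}y_k)$. This point is the parameter of a Steinberg block for
$G_2$. The same thing happens in every rank.

Take an infinite sequence $\bs y$ with $y_j/y_k\notin t^{\mathbb Z}$ for
$j\neq k$. For $\nu\in\mathbb Z_{\geqslant1}^n$ define the point $\bar\nu$ by
\[
\bar\nu_i=y_{\nu_i}\,t^{-\#\{k<i\,:\,\nu_k=\nu_i\}} .
\]

\begin{theorem}\label{thm:vanishing}
We have $Z^\lambda_{\sigma,w}(\bar\nu;\bs y)=0$ unless $\nu^+_r\geqslant\lambda_r$
for all $r$. For fixed $\lambda$, the polynomials
$Z^\lambda_{\sigma,w}(\bs x;\bs y)$ span the space of all polynomials in $\bs x$
of degree at most $|\lambda|-n$ that vanish at $\bar\nu$ whenever
$|\nu|\leqslant|\lambda|$ and $\nu^+\neq\lambda$.
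\end{theorem}

\begin{proof}
Take $\bs\xi=\bs0$. If $\nu_i\ne\nu_{i+1}$, then $s_i\bar\nu=\overline{s_i\nu}$,
and the coefficient of $s_if$ in $\tau_if$ is nonzero at $\bar\nu$. If
$\nu_i=\nu_{i+1}$, then $\bar\nu_i=t\bar\nu_{i+1}$, and this coefficient is zero.
So $\tau_i$ preserves the property of vanishing at all $\bar\nu$ with a given
$\nu^+$. By the quadratic relation, so does $\tau_i^{-1}$.

Suppose $\nu^+_r<\lambda_r$. Let $i$ be the first index with
$\nu_i\leqslant\nu_r^+$. Then $i\leqslant r$ and $\bar\nu_i=y_{\nu_i}$, with
$\nu_i<\lambda_r\leqslant\lambda_i$. Hence $P_\lambda(\bar\nu)=0$. This proves
the first assertion.

Now suppose $\nu^+=\lambda$ and $\nu\neq\lambda$. At the first index $i$ where
they differ we have $\nu_i<\lambda_i$ and $\bar\nu_i=y_{\nu_i}$. So again
$P_\lambda(\bar\nu)=0$, whereas $P_\lambda(\bar\lambda)\neq0$. For $\mu=u\lambda$
with $u$ shortest, put $P_\mu=\tau_uP_\lambda$. This is a nonzero multiple of
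$Z^\lambda_{uw_0,1}$. By induction on $\ell(u)$, $P_\mu(\bar\mu)\ne0$, and within
the orbit of $\lambda$ the polynomial $P_\mu$ vanishes at $\bar\nu$ unless
$\nu=u'\lambda$ for some $u'\leqslant u$.

Define $P_\mu$ in this way for every $\mu\in\mathbb Z^n_{\geqslant1}$. We have
shown that the matrix $(P_\mu(\bar\nu))$, with $|\mu|,|\nu|\leqslant|\lambda|$,
is triangular for a suitable order and has nonzero diagonal. Its size is the
dimension of the space of polynomials of degree at most $|\lambda|-n$. So
evaluation at these points is an isomorphism on that space. The subspace in the
statement therefore has dimension $|S_n\lambda|$, and the $P_\mu$ with
$\mu^+=\lambda$ form a basis of it.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Motivic Chern classes and $r$-polynomials}

Let $N=n$ and $\square=(n,\dots,2,1)$. Write $f|_u$ for the value of $f$ at
$\bs x=\bs y_u:=(y_{u(1)},\dots,y_{u(n)})$. It is proved in
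\cite[\S\S5,\,7]{BBHS} that the dual motivic Chern classes of \cite{AMSS} satisfy
\[
[\MC^\vee(Y(w)^\circ)]_u=(-t)^{-\ell(w^{-1}w_0)}Z^\square_{1,w}(\bs x;\bs y)|_u .
\]
It is also proved there that the same restriction, divided by an explicit product
over the positive roots, is the $r$-polynomial $r_{w^{-1},u^{-1}}$ of \cite{BN}.
These restrictions are zeta integrals, and no limit is needed.

\begin{corollary}
Let $m_1,\dots,m_n\geqslant1$ be arbitrary, let $\bs y$ be generic, and let $\pi$
have parameter $\bs x=\bs y_u$. Then
\[
Z^\square_{\sigma,w}(\bs x;\bs y)|_u=\prod_{i\geqslant j}\Big(1-\frac{\xi_jy_i}{y_j}\Big)\cdot
\Psi(0,W_{\square,\sigma},W'_w).
\]
\end{corollary}

\begin{proof}
Let $P^0_\square$ be $P_\square$ at $\bs\xi=\bs0$. Both polynomials vanish at
$\bs y_u$ unless $u=w_0$. At $\bs y_{w_0}$ their ratio is
$c=\prod_{i<j}(1-\xi_jy_i/y_j)$. So $P_\square-cP^0_\square$ vanishes at every
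$\bs y_u$, and the operators $\tau_i^{\pm1}$ preserve this property. Hence
$Z^\square_{\sigma,w}(\bs x;\bs y;\bs\xi)|_u=c\,Z^\square_{\sigma,w}(\bs x;\bs y)|_u$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

When every $m_j=1$, the representation $\pi\otimes|\det|^{-1}$ is the
contragredient of $\Pi$. So restriction to a fixed point corresponds to the value
at $s=1$ of the zeta integral of a principal series against its contragredient.
The choice of fixed point is the choice of an ordering of the Satake parameters
of the contragredient.

\subsection{Factorial Schur functions}

The function $W'_\circ=\sum_wW'_w$ is the spherical Whittaker function of $\pi$.
Recall the functions $F_l$ from \eqref{eq:F}.

\begin{corollary}
For all $\lambda$ and $\sigma$ as in Theorem~\ref{thm:main}, and generic $\bs x$,
\[
\Psi(0,W_{\lambda,\sigma},W'_\circ)=\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\cdot
\det\big(F_{\lambda_j}(x_i)\big)_{i,j=1}^n .
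\]
\end{corollary}

\begin{proof}
The operator $A=\sum_w\tau_w^{-1}$ satisfies $A\tau_i=tA$. So it kills
$s_i$-invariant functions, and hence $A=c(\bs x)\sum_w(-1)^{\ell(w)}w$ for a
rational function $c$. Only $\tau_{w_0}^{-1}$ contributes to the coefficient of
$w_0$. By \eqref{eq:tau} this gives $c=\prod_{i<j}(qx_i-x_j)/(x_i-x_j)$. By
Theorem~\ref{thm:main} the integral is
\[
t^{\ell(\sigma)}A\,\tau_{\sigma w_0}\prod_iF_{\lambda_i}(x_i)
=t^{\ell(w_0)}A\prod_iF_{\lambda_i}(x_i).\qedhere
\]
\end{proof}

For long blocks, $F_l(x)$ tends to $\prod_{j<l}(1-x/y_j)$. If $\lambda$ has
distinct parts, the limit is a factorial Schur function times
$\prod_{i<j}(x_i-tx_j)$, up to a sign and a monomial in $\bs y$. So the factorial
Tokuyama formula of \cite{BMN} also computes a limit of Rankin--Selberg
integrals.

\end{document}
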